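\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title[Short proofs for parametric Thue--Morse sequences]{\bf Short Proofs of the Metric Theorems on parametric Thue--Morse Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(n_k)_{k\geq1}$ be the sequence of non-negative integers whose binary digit sum is even. Aistleitner, Hofer and Larcher determined the exponent which governs the discrepancy of $(\{n_k\alpha\})_{k\geq1}$ for almost all $\alpha$. Their lower bound depends on a decomposition into level sets and on an estimate for GCD sums. We obtain it from the mean and variance of one counting function, using only Parseval's identity and the divisor bound. The numerical bounds for the exponent, previously found by computer, follow from a polynomial inequality which can be checked by hand. We also give a short proof of the accompanying laws of the iterated logarithm for exponential sums and for the products $\prod_\ell|2\sin\pi2^\ell\alpha|$, and we correct their constants by a factor $\sqrt2$.
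\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sect_int}

Write $s_2(n)$ for the sum of the binary digits of $n$, and let $(n_k)_{k\geq1}=(0,3,5,6,9,\dots)$ list the \emph{Thue--Morse integers}, those $n\geq0$ for which $s_2(n)$ is even. With $e(x)=e^{2\pi ix}$, we consider the sums and products
$$
S_N(\alpha)=\sum_{k=1}^N e(n_k\alpha),\qquad P_L(\alpha)=\prod_{\ell=0}^{L-1}\left|2\sin\pi2^\ell\alpha\right|,
$$
and the \emph{star-discrepancy}
$$
D_N^*(\alpha)=\sup_{a\in[0,1]}\left|\frac1N\#\big\{k\leq N:\ \{n_k\alpha\}\leq a\big\}-a\right|.
$$
Lebesgue measure on $[0,1]$ is denoted by $\p$, and all norms refer to this measure.

Two classical inequalities lead from exponential sums to the discrepancy and back (see \cite[Chapter~2]{knu}). For all positive integers $H$ and $h$, the Erd\H{o}s--Tur\'an inequality gives
\begin{equation}\label{erdtur}
ND_N^*(\alpha)\ll\frac NH+\sum_{h=1}^H\frac{|S_N(h\alpha)|}{h}
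\end{equation}
with an absolute constant, and Koksma's inequality gives
\begin{equation}\label{koksma}
ND_N^*(\alpha)\geq\frac{|S_N(h\alpha)|}{4h}.
\end{equation}

The behavior of $S_N$, $P_L$ and $D_N^*$ for almost all $\alpha$ is the subject of the three main theorems of Aistleitner, Hofer and Larcher~\cite{ahl}. Our purpose is to give short proofs of all three. We keep their numbering, and we refer throughout to the arXiv text of~\cite{ahl}.

\begin{theorem}\label{th1}
Let $h\neq0$ be an integer. For almost all $\alpha$,
$$
\limsup_{N\to\infty}\frac{\log|S_N(h\alpha)|}{\sqrt{\log N\,\log\log\log N}}=\frac{\pi}{\sqrt{2\log2}}.
$$
\end{theorem}

\begin{theorem}\label{th2}
For almost all $\alpha$,
$$
\limsup_{L\to\infty}\frac{\log P_L(\alpha)}{\sqrt{L\log\log L}}=\frac{\pi}{\sqrt2}.
$$
\end{theorem}

In~\cite{ahl} these two theorems appear with the constants $\pi/\sqrt{\log2}$ and $\pi$. The upper bounds stated there follow from ours, but \emph{the lower bounds are false with those constants}. The cause is a missing factor $\int_0^1\cos^2(2\pi jx)\,dx=1/2$ in the proof of \cite[Lemma~6]{ahl}. The variance computed there as $\pi^2/2$ should be
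$$
\frac12\sum_{j=1}^\infty\left(\frac1{j^2}+2\sum_{r=1}^\infty\frac1{2^rj^2}\right)=\frac{\pi^2}4.
$$
Our proof arrives at the value $\pi^2/4$ by a different calculation.

The discrepancy theorem needs no correction. It is formulated in terms of the constant $\lambda$ of Fouvry and Mauduit~\cite{foumau}, which is defined by their asymptotic formula
\begin{equation}\label{fm}
\|P_L\|_1=\kappa\,(2\lambda)^L(1+o(1))\qquad\text{as }L\to\infty,
\end{equation}
where $\kappa,\lambda>0$. We put $\theta=1+\frac{\log\lambda}{\log2}$, so that $2\lambda=2^\theta$.

\begin{theorem}\label{th3}
Let $\ve>0$. For almost all $\alpha$,
\begin{equation}\label{upper}
ND_N^*(\alpha)=\mathcal O\big(N^{\theta+\ve}\big)\qquad\text{as }N\to\infty,
\end{equation}
and
\begin{equation}\label{lower}
ND_N^*(\alpha)\geq N^{\theta-\ve}
\end{equation}
for infinitely many $N$, namely for all sufficiently large powers of $2$. Moreover,
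$$
0.66130<\lambda<0.66135.
$$
\end{theorem}

The difficult part of Theorem~\ref{th3} is~\eqref{lower}. In~\cite{ahl} the product $P_L$ is replaced by a step function, and one of its level sets is selected by the pigeonhole principle and trimmed to a prescribed measure. The variance of the number of multiples $h\alpha$ in this set is then reduced to a GCD sum, which is estimated by a theorem of Hilberdink~\cite{hilber}. Aistleitner and Larcher~\cite{al} extended this argument, with the same steps, to integer sequences of polynomial growth.

From these papers we retain the plan of combining~\eqref{koksma} with a second moment estimate, and the use of bounded variation to discard high frequencies. The difference is that we count directly the integers $h$ for which $|S_N(h\alpha)|>hM$, where $M$ is a parameter. Since the threshold grows linearly with $h$, the mean of this count is $\|S_N\|_1/M$ up to an error of at most $1$. No level has to be selected. The variance is bounded by one application of the Cauchy--Schwarz inequality over the divisors of a frequency, so no GCD sum occurs. (The divisor function is a familiar tool in $L^2$ estimates for dilated sums; see for example~\cite{weber}.)

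For the bounds on $\lambda$ we use the transfer operator of~\cite{foumau} and, as in~\cite{ahl}, the Collatz--Wielandt principle of comparing a positive test function with its image. In~\cite{ahl} the comparison takes $1.4$ million function evaluations. We choose a test function for which it reduces to bounding one polynomial of degree~$8$.

The proof of Theorem~\ref{th2} in~\cite{ahl} combines Fortet's law of the iterated logarithm for H\"older functions with exponential and maximal inequalities for lacunary sums, and it uses the Carleson--Hunt inequality. The theorem can also be deduced from the general invariance principles in~\cite{cm,dgm}. We use none of these results. Replacing sines by tangents makes the logarithms of the factors exactly orthogonal, and then Kolmogorov's theorem for independent variables suffices. This replacement is an explicit case of Gordin's martingale decomposition~\cite{gordin}, and the approximation by functions of finitely many digits goes back at least to Kac~\cite{kac}. We do not treat the explicit examples in \cite[Theorem~4]{ahl} or the auxiliary result \cite[Theorem~5]{ahl} on general lacunary sequences.

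All our proofs use the following well-known relation between $S_N$ and $P_L$ (compare~\cite{ahl,foumau}). Each pair $\{2m,2m+1\}$ contains exactly one Thue--Morse integer. Hence $n_1,\dots,n_N$ are the Thue--Morse integers below $2N$, and
$$
2S_N(\alpha)=\sum_{0\leq n<2N}e(n\alpha)+\sum_{0\leq n<2N}(-1)^{s_2(n)}e(n\alpha).
$$
Suppose that $2N\leq2^L$. The first sum has modulus at most $E_L(\alpha):=\min(2^L,|\sin\pi\alpha|^{-1})$, and $\|E_L\|_1\ll L$. In the second sum, a block $a2^\ell\leq n<(a+1)2^\ell$ contributes
$$
(-1)^{s_2(a)}e(a2^\ell\alpha)\prod_{j=0}^{\ell-1}\big(1-e(2^j\alpha)\big),
$$
which has modulus $P_\ell(\alpha)$. The binary expansion of $2N$ splits the range of summation into such blocks, of distinct lengths. Therefore
\begin{align}
2|S_N|&\leq Q_L:=E_L+\sum_{\ell=0}^LP_\ell&&\text{if }2N\leq2^L,\label{Sup}\\
2|S_N|&\geq P_L-E_L&&\text{if }2N=2^L.\label{Slow}
\end{align}

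Section~\ref{sect_lil} contains the proofs of Theorems~\ref{th1} and~\ref{th2}. Section~\ref{sect_disc}, which is independent of it, contains the proof of Theorem~\ref{th3}. In Section~\ref{sect_conc} we show that a small change replaces the factors $N^{\pm\ve}$ by powers of $\log N$.

\section{Lacunary products and exponential sums: Proofs of Theorems~\ref{th1} and~\ref{th2}}\label{sect_lil}

We use two classical theorems.

\emph{Kolmogorov's law of the iterated logarithm}~\cite{kolm}. Let $X_1,X_2,\dots$ be independent real random variables of mean zero, and let $v_J=\sum_{j\leq J}\|X_j\|_2^2$. If $v_J\to\infty$ and $\|X_J\|_\infty=o\big(\sqrt{v_J/\log\log v_J}\big)$, then $\limsup_{J}\sum_{j\leq J}X_j/\sqrt{2v_J\log\log v_J}=1$ almost surely.

\emph{The Rademacher--Menshov theorem} \cite[Chapter~XIII]{zyg}. If $\xi_0,\xi_1,\dots$ are orthogonal in $L^2(0,1)$ and $\sum_\ell\|\xi_\ell\|_2^2\log^2(\ell+2)<\infty$, then $\sum_\ell\xi_\ell$ converges almost everywhere.

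\begin{proof}[Proof of Theorem~\ref{th2}]~\\
\emph{Part 1: from sines to tangents.} Let $g(x)=\log|\tan\pi x|$. The identity $2\sin y=\tan y\cdot\sin2y/\sin y$ gives, by telescoping,
$$
\log P_L(\alpha)=\sum_{\ell=0}^{L-1}g(2^\ell\alpha)+\log\left|\frac{\sin\pi2^L\alpha}{\sin\pi\alpha}\right|.
$$
Since $\p(|\sin\pi2^L\alpha|<L^{-2})\ll L^{-2}$, the Borel--Cantelli lemma shows that the last term is $\mathcal O(\log L)$ almost everywhere. So we only have to consider the sum.

Call a function $u\in L^2(\mathbb R/\Z)$ \emph{antiperiodic} if $u(x+1/2)=-u(x)$. Such a function has only odd frequencies. Hence, if $u$ and $v$ are antiperiodic, then $u(2^\ell\alpha)$ and $v(2^m\alpha)$ have mean zero and are orthogonal for $\ell\neq m$. The function $g$ is antiperiodic. The Fourier series $\log|2\sin\pi x|\sim-\sum_{j\geq1}j^{-1}\cos2\pi jx$ yields
$$
g(x)\sim-2\sum_{j\geq1\text{ odd}}\frac{\cos2\pi jx}{j},\qquad\|g\|_2^2=2\sum_{j\geq1\text{ odd}}\frac1{j^2}=\frac{\pi^2}4.
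$$

For $k\geq1$ let $g_k$ be the step function which, on each dyadic interval of length $2^{-k}$, equals the value of $g$ at the midpoint. It is again antiperiodic, and
\begin{equation}\label{gk}
\|g_k\|_\infty\ll k,\qquad\|g-g_k\|_2^2\ll k^22^{-k}.
\end{equation}
Indeed, if $x$ has distance $\delta$ from $\frac12\Z$, then $|g(x)|\leq\log(1/\delta)$ and $|g'(x)|\leq2/\delta$. The first inequality bounds $g_k$, and shows that the intervals touching $\frac12\Z$ contribute $\mathcal O(k^22^{-k})$ to $\|g-g_k\|_2^2$. For each $m\geq1$, the second gives $|g-g_k|\leq1/m$ on the at most four intervals at distance $m2^{-k}$ from $\frac12\Z$. These contribute $\mathcal O(2^{-k})$ in total.

\medskip
\noindent\emph{Part 2: independent blocks.} Let $b_j=\lfloor j^{5/4}\rfloor$ and $\Delta_j=\{b_{j-1},\dots,b_j-1\}$, so that $|\Delta_j|\ll j^{1/4}$. For $j\geq1$ and $\ell\in\Delta_j$ put
$$
Y_\ell=g_{b_j-\ell}(2^\ell\alpha),\qquad R_\ell=g(2^\ell\alpha)-Y_\ell.
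$$
By Part 1, each of the sequences $(Y_\ell)$ and $(R_\ell)$ is orthogonal and has mean zero.

By~\eqref{gk} we have $\sum_{\ell\in\Delta_j}\|R_\ell\|_2^2\ll1$, and so
$$
\sum_{\ell\geq0}\frac{\|R_\ell\|_2^2\log^2(\ell+2)}{\ell+1}\ll\sum_{j\geq1}\frac{\log^2(j+1)}{j^{5/4}}<\infty.
$$
By the Rademacher--Menshov theorem $\sum_\ell R_\ell/\sqrt{\ell+1}$ converges almost everywhere. Kronecker's lemma then gives $\sum_{\ell<L}R_\ell=o(\sqrt L)$ almost everywhere.

The block sum $X_j=\sum_{\ell\in\Delta_j}Y_\ell$ depends only on the binary digits of $\alpha$ in positions $b_{j-1}+1,\dots,b_j$. Hence the $X_j$ are independent. By~\eqref{gk} and orthogonality,
\begin{equation}\label{block}
\sum_{\ell\in\Delta_J}\|Y_\ell\|_\infty\ll J^{1/2}\ll b_J^{2/5},\qquad
v_J=\sum_{j=1}^J\sum_{k=1}^{|\Delta_j|}\|g_k\|_2^2=\frac{\pi^2}4b_J+\mathcal O(J).
\end{equation}
Thus Kolmogorov's theorem applies to $(X_j)$. For $L\in\Delta_J$ we have $v_J\sim\pi^2L/4$ and, by the first estimate in~\eqref{block},
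$$
\sum_{\ell<L}g(2^\ell\alpha)=\sum_{j\leq J}X_j+o(\sqrt L)\qquad\text{almost everywhere}.
$$
Since $\sqrt{2v_J\log\log v_J}\sim(\pi/\sqrt2)\sqrt{L\log\log L}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The map $\alpha\mapsto\{h\alpha\}$ preserves $\p$, so we may take $h=1$. Fix an irrational $\alpha$ for which Theorem~\ref{th2} holds. Then $E_L(\alpha)$ is bounded in $L$. Given $N$, let $L$ be minimal with $2N\leq2^L$. By~\eqref{Sup}, for every $\ve>0$,
$$
|S_N(\alpha)|\ll_{\alpha,\ve}L\exp\left(\Big(\frac\pi{\sqrt2}+\ve\Big)\sqrt{L\log\log L}\right).
$$
By~\eqref{Slow}, $\log|S_N(\alpha)|\geq(\pi/\sqrt2-\ve)\sqrt{L\log\log L}$ for infinitely many $N=2^{L-1}$. It remains to note that $L\log\log L\sim(\log N\,\log\log\log N)/\log2$.
\end{proof}

\section{The metric order of the discrepancy: Proof of Theorem~\ref{th3}}\label{sect_disc}

The lower bound rests on the following lemma, in which $d(m)$ is the number of positive divisors of $m$.

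\begin{lemma}\label{lem_main}
Let $K\geq2$ be an integer, let $B\subset\{0,\dots,K-1\}$ be non-empty, and put $S(\alpha)=\sum_{n\in B}e(n\alpha)$ and $\tau=\max_{m\leq K^6}d(m)$. Then for every $M\geq1$,
$$
\p\Big(\alpha:\ |S(h\alpha)|\leq hM\ \text{ for all }h\geq1\Big)\leq\frac{4\tau M}{\|S\|_1}.
$$
\end{lemma}

\begin{proof}
We may assume that $\|S\|_1\geq2M$. Let $\chi_h$ be the indicator function of the set $\{x:|S(x)|>hM\}$, which is empty for $h\geq K$. We have to bound $\p(Z=0)$, where
$$
Z(\alpha)=\sum_{h\geq1}\chi_h(h\alpha).
$$
The sum $\sum_h\chi_h(x)$ counts the positive integers below $|S(x)|/M$. Therefore
\begin{equation}\label{mean}
\mu:=\int_0^1Z(\alpha)\,d\alpha=\int_0^1\sum_{h\geq1}\chi_h(x)\,dx\geq\frac{\|S\|_1}M-1\geq\frac{\|S\|_1}{2M}\geq1.
\end{equation}

For $m\neq0$ the $m$-th Fourier coefficient of $Z$ is $\widehat Z(m)=\sum_{h\mid m}\widehat\chi_h(m/h)$. If $|m|\leq K^6$, this sum has at most $\tau$ terms. By the Cauchy--Schwarz inequality, Parseval's identity and $\chi_h^2=\chi_h$,
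\begin{equation}\label{low}
\sum_{0<|m|\leq K^6}|\widehat Z(m)|^2\leq\tau\sum_{h\geq1}\sum_{j\in\Z}|\widehat\chi_h(j)|^2=\tau\sum_{h\geq1}\int_0^1\chi_h(x)\,dx=\tau\mu.
\end{equation}

The trigonometric polynomial $|S|^2$ has degree less than $K$, so $\chi_h$ has at most $2K$ jumps in a period. Thus $Z$ is a step function whose jumps in a period have total size at most $\sum_{h<K}2hK\leq K^3$. Integration by parts gives $|\widehat Z(m)|\leq K^3/(2\pi|m|)$, and hence $\sum_{|m|>K^6}|\widehat Z(m)|^2\leq1$. Altogether,
\begin{equation}\label{cheb}
\mu^2\,\p(Z=0)\leq\|Z-\mu\|_2^2\leq\tau\mu+1.
\end{equation}
By~\eqref{mean} we conclude that $\p(Z=0)\leq2\tau/\mu\leq4\tau M/\|S\|_1$.
\end{proof}

Next we prove the numerical assertion of the theorem. It implies in particular that $\theta>0$.

\begin{lemma}\label{lem_lambda}
We have $0.66130<\lambda<0.66135$.
\end{lemma}

\begin{proof}
Put
$$
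\psi(y)=1+0.37765\,y-0.077\,y^2+0.0286\,y^3-0.0066\,y^4,\qquad I_L=\int_0^1P_L(x)\,\psi(\sin\pi x)\,dx.
$$
We have $1\leq\psi\leq2$ on $[0,1]$, so $I_L^{1/L}\to2\lambda$. Write $s=\sin(\pi x/2)$, $c=\cos(\pi x/2)$ and $t=s+c\in[1,\sqrt2]$, so that $\sin\pi x=t^2-1$. We use $P_{L+1}(\alpha)=2|\sin\pi\alpha|\,P_L(2\alpha)$ and substitute $\alpha=x/2$ and $\alpha=(x+1)/2$ on the two halves of $[0,1]$. This gives
$$
I_{L+1}=\int_0^1P_L(x)\big(s\psi(s)+c\psi(c)\big)\,dx.
$$
For $k=1,\dots,5$ the sums $s^k+c^k$ are
$$
t,\qquad1,\qquad\frac{3t-t^3}2,\qquad\frac{1+2t^2-t^4}2,\qquad\frac{5t-t^5}4.
$$
Hence $I_{L+1}-1.32265\,I_L=\int_0^1P_L(x)\,r(t)\,dx$, where
$$
r(t)=0.39195+0.87625\,t+0.0286\,t^2+0.0385\,t^3-0.0143\,t^4+0.00165\,t^5-1.32265\,\psi(t^2-1).
$$
Every $t\in[1,\sqrt2]$ can be written as $t=1.2+0.215z$ with $z=\cos\varphi$. Expanding $10^5r(t)$, first in powers of $z$ and then in the functions $\cos j\varphi$, we find the following coefficients, rounded to the digits shown.
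$$
\begin{array}{c|rrrrrrrrr}
j&0&1&2&3&4&5&6&7&8\\\hline
z^j&0.766&3.933&3.259&-18.956&-8.740&14.821&2.758&0.178&0.004\\
\cos j\varphi&-0.02&-0.92&-1.45&-0.05&-0.57&0.95&0.09&0.00&0.00
\end{array}
$$
The absolute values in the last row add up to $4.05$, and each entry is in error by less than $0.01$. So $|r(t)|\leq4.2\cdot10^{-5}$. As $\psi\geq1$, we obtain $|I_{L+1}/I_L-1.32265|\leq4.2\cdot10^{-5}$ for all $L$. Therefore $1.322608\leq2\lambda\leq1.322692$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]~\\
\emph{Part 1: upper bound.} This is the usual first moment argument, as in~\cite{ahl}. By~\eqref{erdtur} and~\eqref{Sup}, for all $N$ with $2N\leq2^L$,
$$
ND_N^*(\alpha)\ll W_L(\alpha):=1+\sum_{h=1}^{2^L}\frac{Q_L(h\alpha)}h.
$$
By~\eqref{fm} we have $\|Q_L\|_1\ll2^{\theta L}$, so $\|W_L\|_1\ll L2^{\theta L}$. The series $\sum_LW_L/(L^{2+\ve}2^{\theta L})$ is thus integrable, and its terms are bounded for almost every $\alpha$. Choosing $L$ minimal with $2N\leq2^L$, we get
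\begin{equation}\label{uplog}
ND_N^*(\alpha)\ll_{\alpha,\ve}N^\theta(\log N)^{2+\ve}
\end{equation}
for almost all $\alpha$. This implies~\eqref{upper}.

\medskip
\noindent\emph{Part 2: lower bound.} We may assume that $\ve<\theta$. Let $2N=2^L$ with $L$ large. By~\eqref{fm} and~\eqref{Slow} we have $\|S_N\|_1\gg N^\theta$. We apply Lemma~\ref{lem_main} with $S=S_N$, $K=2N$ and $M=4N^{\theta-\ve}$. The divisor bound $d(m)\ll_\delta m^\delta$, valid for every $\delta>0$ \cite[Theorem~315]{hw}, gives $\tau\ll_\ve N^{\ve/2}$. If $ND_N^*(\alpha)<N^{\theta-\ve}$, then $|S_N(h\alpha)|\leq hM$ for all $h\geq1$ by~\eqref{koksma}. Consequently
$$
\p\big(ND_N^*(\alpha)<N^{\theta-\ve}\big)\leq\frac{4\tau M}{\|S_N\|_1}\ll_\ve N^{-\ve/2}.
$$
These bounds are summable over the powers of $2$, and~\eqref{lower} follows from the Borel--Cantelli lemma.
\end{proof}

\section{Logarithmic error terms and an open problem}\label{sect_conc}

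Aistleitner and Larcher \cite[Section~1]{al} asked for logarithmic error terms in place of the factors $N^\ve$ produced by their method. For the passage from $L^1$ norms to the discrepancy, this is achieved by letting $h$ run only over the \emph{primes} in the proof of Lemma~\ref{lem_main}.

An integer $1\leq m\leq K^6$ has at most $6\log_2K$ prime divisors, so~\eqref{low} and~\eqref{cheb} now hold with $\tau=6\log_2K$. It follows that $\p(Z=0)\leq2\tau/\mu$, this being trivial when $\mu<1$. By Chebyshev's estimate \cite[Theorem~7]{hw}, for $0\leq y\leq K$ there are at least $c_0(y-2)/\log K$ primes below $y$, with an absolute constant $c_0>0$. Thus~\eqref{mean} becomes $\mu\gg\|S\|_1/(M\log K)$, provided that $\|S\|_1\geq4M$, as we may assume. We obtain
\begin{equation}\label{primes}
\p\Big(\alpha:\ |S(h\alpha)|\leq hM\ \text{ for all }h\geq1\Big)\ll\frac{M(\log K)^2}{\|S\|_1}
\end{equation}
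for every $S$ as in Lemma~\ref{lem_main} and every $M\geq1$, with an absolute constant.

For the Thue--Morse integers we take $M=4N^\theta(\log N)^{-3-\ve}$ in~\eqref{primes} and argue as before. Together with~\eqref{uplog}, this shows that for almost all $\alpha$
$$
N^\theta(\log N)^{-3-\ve}\leq ND_N^*(\alpha)\leq N^\theta(\log N)^{2+\ve}
$$
whenever $N$ is a sufficiently large power of $2$. We do not know the correct power of the logarithm.

\medskip
\noindent\textbf{Open problem:} Determine the infimum of all $\beta$ such that $ND_N^*(\alpha)=\mathcal O\big(N^\theta(\log N)^\beta\big)$ for almost all $\alpha$.

\end{document}
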